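\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Vor}{\overline{\mathcal{A}}_g(2)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{\bf The Universal Kummer Variety in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give equations for the universal Kummer variety in $\PP^{2^g-1}\times\PP^{2^g-1}$ for all $g$. Ten quartic identities among six vectors, the same ten in each genus, cut it out set-theoretically on the complement of an explicit hypersurface. No relation among theta constants is needed as input. The proof constructs an abelian variety from a solution, and it yields an analogue in every dimension of Ward's theorem on elliptic divisibility sequences. We also determine all limits of Kummer varieties in the Chow variety. They are parametrized by the second Voronoi compactification, and the only curves contracted are those along which elliptic direct factors vary.
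\end{abstract}

\tableofcontents

\section{Introduction}

Let $V=\C^{2^g}$, with basis vectors $e_\sigma$ indexed by $\sigma\in\F_2^g$. For $\tau$ in the Siegel upper halfspace $\mathfrak{H}_g$, the second order theta functions are the coordinates of the vector
\begin{equation}\label{eq:kappa}
\kappa_\tau(z)\,=\,\sum_{n\in\Z^g}\e\bigl(\tfrac14\tau[n]+n\cdot z\bigr)\,e_{n \bmod 2}.
\end{equation}
Here $\e(t)=\exp(2\pi i t)$ and $\tau[n]=n^t\tau n$. They map the principally polarized abelian variety $A_\tau=\C^g/(\Z^g+\tau\Z^g)$ onto its Kummer variety in $\PP(V)$. The {\em universal Kummer variety} $\mathcal{K}_g\subset\PP(V)\times\PP(V)$ is the closure of the set of pairs $(u,x)=(\kappa_\tau(0),\kappa_\tau(z))$. We write $\mathcal{I}_g$ for its prime ideal.

Ren, Sam, Schrader and Sturmfels \cite{RSSS} asked for an explicit description of this ideal, and for the tropical geometry of the family. They concentrated on $g=3$ and conjectured a list of generators. Van Geemen \cite{Gee} showed that the list is incomplete, and he found further elements of $\mathcal{I}_g$; see also \cite{DPSM}. For a given abelian variety with no vanishing even theta constant, equations of the Kummer variety are due to Khaled \cite{Kha}. The analogous universal family in genus two and level three was recently settled by computer in \cite{HLPS}.

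The difficulty in higher genus is that equations for $\mathcal{K}_g$ must also decide whether $u$ comes from an abelian variety at all. At higher level, Riemann's quartic relations among theta constants serve this purpose, by the work of Mumford \cite{Mum1} and Kempf \cite{Kem}; see \cite{FS} for a recent account. At level two those relations are vacuous. To our knowledge, no system of equations in $(u,x)$ has been shown to define $\mathcal{K}_g$ for any $g\geq4$.

Our solution is to multiply the point $x$ by $2,3,4,5$ and to test whether the results are consistent. Let $M=\F_2^g\times\F_2^g$. For $m=[\epsilon|\epsilon']\in M$, put $|m|=\epsilon\cdot\epsilon'$, call $m$ {\em even} if $|m|=0$, and define a bilinear form on $V$, with matrix $X_m$, by
\[
Q_m(p,q)\,=\,p^tX_mq\,=\,\sum_{\sigma}(-1)^{\sigma\cdot\epsilon'}p_\sigma q_{\sigma+\epsilon}.
\]
These numbers form a vector $Q(p,q)\in\C^M$. Vectors in $\C^M$ are always multiplied and divided coordinatewise. Starting from $x_0=u$ and $x_1=x$, define rational functions $x_2,x_3,\ldots$ by
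\begin{equation}\label{eq:rec}
x_{k+1}=\frac{(2B_k-\tr B_k)\,x_{k-1}}{x_{k-1}^t\,x_{k-1}},
\qquad
B_k=2^{-g}\sum_{m\ \mathrm{even}}\frac{Q_m(x_k,x_k)\,Q_m(x,x)}{Q_m(u,u)}\,X_m .
\end{equation}
This is a form of the usual differential addition on a Kummer variety \cite{LR}. Writing $Q_{ab}=Q(x_a,x_b)$, we consider the following ten identities in $\C^M$:
\begin{equation}\label{eq:ten}
\begin{aligned}
Q_{00}Q_{20}&=Q_{11}^2, &\qquad Q_{22}Q_{20}&=Q_{11}Q_{31},\\
Q_{30}Q_{10}&=Q_{21}^2, & Q_{33}Q_{20}&=Q_{11}Q_{42},\\
Q_{40}Q_{20}&=Q_{31}^2, & Q_{44}Q_{20}&=Q_{11}Q_{53},\\
Q_{50}Q_{10}&=Q_{32}^2, & Q_{41}Q_{10}&=Q_{21}Q_{32},\\
Q_{51}Q_{20}&=Q_{31}Q_{42}, & Q_{52}Q_{10}&=Q_{21}Q_{43}.
\end{aligned}
\end{equation}
Clearing denominators gives an ideal $J_g\subset\mathbb{Q}[u,x]$. Let $\Delta_g$ be the bihomogeneous polynomial defined at the start of Section~\ref{sec:equations}. It is a product of the denominators and some explicit determinants.

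\begin{theorem}\label{thm:main}
Let $g\geq1$, and let $(u,x)\in\PP(V)\times\PP(V)$ satisfy $\Delta_g(u,x)\neq0$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] the point $(u,x)$ lies on $\mathcal{K}_g$;
\item[\rm(b)] $(u,x)=(\kappa_\tau(0),\kappa_\tau(z))$ for some $\tau\in\mathfrak{H}_g$ and $z\in\C^g$;
\item[\rm(c)] the ten identities \eqref{eq:ten} hold.
\end{enumerate}
The polynomial $\Delta_g$ does not vanish identically on $\mathcal{K}_g$. Hence $\,\mathcal{I}_g=\sqrt{J_g:\Delta_g^\infty}$.
\end{theorem}

\begin{example}[Kummer surfaces]\rm
The first identity in \eqref{eq:ten} says that $4P(x)=dP_u(x_2)$ for each of the quartics $P(x)=Q_m(x,x)^2$. This is the duplication formula used in \cite[\S2]{Gee}. For $g=2$ these quartics span a space of dimension five. We obtain five linear equations in the four coordinates of $x_2$. Their determinant is the equation of $\mathcal{K}_2$ in \cite[Example 1.1]{RSSS}. \qed
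\end{example}

Behind Theorem~\ref{thm:main} is a characterization of theta functions. A {\em Kummer sequence} is a sequence of vectors $x_a=x_{-a}\in V$, for $a\in\Z$, such that
\begin{equation}\label{eq:seq}
Q(x_a,x_b)\,=\,W(a-b)\,W(a+b)\qquad\text{for all }a,b\in\Z,
\end{equation}
for some $W\colon\Z\to\C^M$ with $W_m(-k)=(-1)^{|m|}W_m(k)$. We call it {\em nondegenerate} if
\begin{enumerate}
\item[(N1)] no coordinate of $Q_{ab}$ is zero, for $0\leq b<a\leq3$;
\item[(N2)] the tensors $x_{k+2}\otimes x_k$ with $k$ even span $V\otimes V$, and so do those with $k$ odd.
\end{enumerate}

\begin{theorem}\label{thm:ward}
Every nondegenerate Kummer sequence has the form $x_k=\alpha\beta^{k^2}\kappa_\tau(kz)$, where $\tau\in\mathfrak{H}_g$, $z\in\C^g$ and $\alpha,\beta\in\C^*$. Every $\tau\in\mathfrak{H}_g$ occurs.
\end{theorem}

Vanishing theta constants and periodic sequences are allowed here. In the periodic case, a finite set of points in $\PP(V)$ produces an abelian variety of dimension $g$. The model for this statement is Ward's theorem \cite{War}, which expresses nonsingular elliptic divisibility sequences by the Weierstrass sigma function.

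Our last result describes what happens at the boundary. The Kummer cycle $Z_\tau=\frac12(\kappa_\tau)_*[A_\tau]$ has dimension $g$ and degree $2^{g-1}g!$. It depends only on the class of $\tau$ in $\mathcal{A}_g(2)=\mathfrak{H}_g/\Gamma_g(2)$. Let $\Vor$ be the second Voronoi compactification of that space.

\begin{theorem}\label{thm:chow}
The map $\tau\mapsto Z_\tau$ extends to a morphism from $\Vor$ to the Chow variety of $\PP(V)$. An irreducible curve is contracted if and only if nothing varies along it except the moduli of elliptic curves that split off as principally polarized direct factors. Consequently, $\Vor$ is the normalization of the closure of $\mathcal{A}_g(2)$ in the product of its Satake compactification and the Chow variety.
\end{theorem}

The limit cycles are given by formula \eqref{eq:limit}. For $g=2$ the image of the morphism is the Segre cubic, which parametrizes Kummer quartics; see \cite[\S2]{RSSS} and \cite{GP}. Alexeev \cite{Ale} interpreted the second Voronoi compactification by degenerations of pairs $(A,\Theta)$, and Nakamura \cite{Nak} studied embedded degenerations at level at least three. Theorem~\ref{thm:chow} treats level two, where the map is not finite.

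We stress what is not proved. We do not find minimal generators of $\mathcal{I}_g$, even for $g=3$. We also do not know whether the radical in Theorem~\ref{thm:main} is needed.

The paper proceeds as follows. Section~\ref{sec:riemann} proves a converse to Riemann's quartic identity. Section~\ref{sec:six} extends six vectors satisfying \eqref{eq:ten} to a Kummer sequence. In Section~\ref{sec:group} we attach to such a sequence a projective variety with an addition law. In Section~\ref{sec:half} we show that its points can be halved, and in Section~\ref{sec:recognize} we prove Theorem~\ref{thm:ward}. Sections~\ref{sec:equations} and~\ref{sec:boundary} contain the proofs of Theorems~\ref{thm:main} and~\ref{thm:chow}. No computer calculation is used.

\section{Riemann's identity and its converse}\label{sec:riemann}

Let $\langle m,n\rangle$ be the standard symplectic form on $M$. The matrices $X_m$ are orthogonal, and
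\[
X_0={\rm Id},\quad X_m^t=(-1)^{|m|}X_m,\quad X_mX_n=(-1)^{\langle m,n\rangle}X_nX_m,\quad \tr(X_m^tX_n)=2^g\delta_{mn}.
\]
Thus the $Q_m$ are a basis of the bilinear forms on $V$. We identify $V\otimes V$ with $\C^M$, so that $p\otimes q=Q(p,q)$.

We use the following standard facts \cite{BL,DG}. The $X_m$ form a subgroup $H\simeq M$ of ${\rm PGL}(V)$. It acts irreducibly and is its own centralizer. Under $\kappa_\tau$, the translations by $2$-torsion points induce $H$. For $\gamma\in{\rm Sp}_{2g}(\Z)$, the maps $\kappa_\tau$ and $\kappa_{\gamma\tau}$ differ by an isomorphism $A_\tau\simeq A_{\gamma\tau}$ and an element of the normalizer of $H$. Every element of the normalizer arises in this way, and $\Gamma_g(2)$ maps onto $H$. Finally, the theta functions with characteristics satisfy the addition formula
\begin{equation}\label{eq:add}
Q_m\bigl(\kappa_\tau(z),\kappa_\tau(w)\bigr)\,=\,\theta_m(\tau;z-w)\,\theta_m(\tau;z+w).
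\end{equation}
Hence $x_k=\kappa_\tau(kz)$ is a Kummer sequence, with $W_m(k)=\theta_m(\tau;kz)$.

Let $F$ be the involution of $\C^M$ with matrix $F_{mn}=2^{-g}(-1)^{\langle m,n\rangle}$. For every square matrix $Z$ of size $2^g$ we have $X_mZX_m^t=\sum_nF_{mn}\tr(X_n^tZ)X_n$, as one checks on the basis $Z=X_n$. This is Riemann's identity, in the form
\begin{equation}\label{eq:riemann}
F\bigl(Q(p,q)\,Q(r,s)\bigr)\,=\,Q(p,r)\,Q(q,s)\qquad\text{for all }p,q,r,s\in V.
\end{equation}
By linearity, $p\otimes q$ or $r\otimes s$ may be replaced by an arbitrary tensor.

For integers $a,b,c,d$ with even sum, we put
\[
(a',b',c',d')=\tfrac12\,(a+b+c+d,\ a+b-c-d,\ a-b+c-d,\ a-b-c+d).
\]
Exchanging $b$ and $c$ exchanges $b'$ and $c'$, and we have
\begin{equation}\label{eq:primes}
a'+b'=a+b,\quad a'-b'=c+d,\quad c'+d'=a-b,\quad c'-d'=c-d.
\end{equation}

The next lemma recovers vectors from the identity \eqref{eq:riemann}. It will resolve the sign ambiguities that arise when we take square roots.

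\begin{lemma}\label{lem:converse}
Let $I$ be a set, and let $T\colon I\times I\to\C^M$ be a nonzero map with
\[
T_m(b,a)=(-1)^{|m|}T_m(a,b),\qquad F\bigl(T(a,b)\,T(c,d)\bigr)=T(a,c)\,T(b,d).
\]
Suppose that the nonzero functions among the $T_m$ are linearly independent. Then no $T_m$ is zero. Moreover, there are vectors $\xi_a$, for $a\in I$, which span $V$ and satisfy $T_m(a,b)=\pm Q_m(\xi_a,\xi_b)$, with a sign that depends only on $m$.
\end{lemma}

\begin{proof}
Regard both sides of
\[
T_m(a,c)\,T_m(b,d)=\sum_nF_{mn}\,T_n(a,b)\,T_n(c,d)
\]
as matrices with rows $(a,b)$ and columns $(c,d)$. The column space on the right is the span of the $T_n$. On the left it is $L_m\otimes L_m$, where $L_m$ is the column space of $T_m$. Hence the $L_m$ are all equal to one nonzero space $L$. So no $T_m$ is zero, the $T_m$ are a basis of $L\otimes L$, and $\dim L=2^g$.

Since $T_0$ is symmetric of rank $2^g$, we can write $T_m(a,b)=\xi_a^tC_m\xi_b$, where the $\xi_a$ span $V$ and $C_0={\rm Id}$. The hypothesis becomes
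\[
C_mZC_m^t=\sum_nF_{mn}\tr(C_n^tZ)\,C_n\qquad\text{for all }Z.
\]
Taking $m=0$ gives $\tr(C_n^tC_{n'})=2^g\delta_{nn'}$. Therefore $C_mC_nC_m^t=(-1)^{\langle m,n\rangle}C_n$. In particular, each $C_m$ is orthogonal.

The $2g$ standard basis vectors $m$ of $M$ are even. The corresponding $C_m$ are thus symmetric involutions, with the same commutation rules as the $X_m$. By uniqueness of the Heisenberg representation, $C_m=PX_mP^{-1}$ for these $m$ and one matrix $P$. Transposing shows that $P^tP$ commutes with these $X_m$. So it is a scalar, and we may take $P$ orthogonal. After replacing $\xi_a$ by $P^t\xi_a$, we have $P={\rm Id}$. For arbitrary $n$, the orthogonal matrix $C_nX_n^{-1}$ now commutes with all $X_m$. Hence it is $\pm{\rm Id}$.
\end{proof}

\section{From six vectors to a Kummer sequence}\label{sec:six}

For vectors $x_0,\ldots,x_3$ satisfying (N1), consider the two $4^g\times4^g$-matrices
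\[
G_1=\diag\Bigl(\frac{Q_{23}}{Q_{21}}\Bigr)\,F\,\diag\Bigl(\frac{Q_{01}}{Q_{03}}\Bigr)\,F,
\qquad
G_2=\diag\Bigl(\frac{Q_{32}}{Q_{30}}\Bigr)\,F\,\diag\Bigl(\frac{Q_{10}}{Q_{12}}\Bigr)\,F.
\]
They encode two linear systems in unknowns $s,t\in\C^M$. For $(b,c)=(0,2)$, respectively $(1,3)$, the system is
\begin{equation}\label{eq:system}
F(s\,Q_{cd})=t\,Q_{bd}\qquad\text{for both }d\in\{0,1,2,3\}\setminus\{b,c\}.
\end{equation}
Eliminating $t$ identifies its solution space with the fixed space of $G_1$, respectively $G_2$. By \eqref{eq:riemann}, each $v\in V$ gives a solution $(s,t)=(v\otimes x_b,\,v\otimes x_c)$. There are no other solutions if the following holds:
\begin{enumerate}
\item[(N3)] the eigenvalue $1$ of $G_1$ and of $G_2$ has algebraic multiplicity exactly $2^g$.
\end{enumerate}

The next result is a counterpart of the coherence of elliptic sequences \cite{PS,War}.

\begin{proposition}\label{prop:six}
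Any vectors $x_0,\ldots,x_5\in V$ that satisfy \eqref{eq:ten}, {\rm (N1)} and {\rm (N3)} extend to a Kummer sequence.
\end{proposition}

\begin{proof}
Put $x_{-a}=x_a$, and extend $W$ to negative arguments by the parity rule. We prove the following statement for all $N\geq5$: there are $x_0,\ldots,x_N$ and $W(0),\ldots,W(N+3)$ such that \eqref{eq:seq} holds whenever $|a|,|b|\leq N$ and $|a|+|b|\leq N+3$. Each step extends the previous data.

For $N=5$, choose square roots $W(1)$ of $Q_{10}$ and $W(2)$ of $Q_{20}$. They have no zero coordinate. Define the remaining values up to $W(8)$ by
\[
W(2j+1)=Q_{j+1,j}/W(1),\qquad W(2j)=Q_{j+1,j-1}/W(2).
\]
There are $19$ pairs $5\geq a\geq b\geq0$ with $a+b\leq8$. For nine of them, \eqref{eq:seq} holds by definition. For the other ten, it is \eqref{eq:ten}.

Assume the statement for $N$. We first define $W(N+4)$. Let $k\in\{1,2\}$ have the parity of $N$. For $N\geq a\geq b\geq4$ with $a+b=N+4$, consider the quadruple $(a,b,c,d)=(a,b,k,0)$. The numbers $a',b'=(N+4\pm k)/2$ are at most $N$ and do not depend on $(a,b)$. Put $W(N+4)=Q_{a'b'}/W(k)$. By the induction hypothesis and \eqref{eq:primes},
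\[
Q_{ak}\,Q_{b0}=Q_{a'c'}\,Q_{b'd'},
\]
since the arguments of $W$ involved have absolute value at most $N+2$. Applying $F$ gives
\[
Q_{ab}\,W(k)^2=Q_{a'b'}\,Q_{c'd'}=W(k)^2\,W(N+4)\,W(a-b).
\]
So \eqref{eq:seq} holds for $|a|,|b|\leq N$ and $|a|+|b|\leq N+4$.

Next put $a=N+1$, and let $P_b=W(a-b)W(a+b)$ for $|b|\leq3$. We claim that
\begin{equation}\label{eq:claim}
F(P_b\,Q_{cd})=P_c\,Q_{bd}
\end{equation}
for distinct $b,c,d\in\{0,1,2,3\}$ with $a+b+c+d$ even. The claim is unchanged if we replace the smallest of $b,c,d$ by its negative. Having done so, the integers $a',b',c',d'$ lie between $0$ and $(N+6)/2$, so they are at most $N$. By \eqref{eq:primes} and the previous paragraph,
\[
P_b\,Q_{cd}=Q_{a'b'}\,Q_{c'd'},\qquad P_c\,Q_{bd}=Q_{a'c'}\,Q_{b'd'}.
\]
Now \eqref{eq:claim} follows from \eqref{eq:riemann}.

Take $(b,c)=(0,2)$ if $a$ is odd, and $(b,c)=(1,3)$ if $a$ is even. Then $(P_b,P_c)$ solves \eqref{eq:system}. Hence $P_b=v\otimes x_b$ and $P_c=v\otimes x_c$ for some $v\in V$. For each of the two remaining indices $d$, the claim with $c$ and $d$ exchanged gives
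\[
P_d\,Q_{bc}=F\bigl(Q(v,x_b)\,Q_{dc}\bigr)=Q(v,x_d)\,Q_{bc}.
\]
So $P_d=v\otimes x_d$ by (N1). Setting $x_{N+1}=v$ completes the induction.
\end{proof}

\section{An addition law on sequences}\label{sec:group}

In this section and the next two, we fix a nondegenerate Kummer sequence $x=(x_a)$ and a function $W$ as in \eqref{eq:seq}. By (N1), the vectors $W(1),\ldots,W(5)$ have no zero coordinate. By (N2), the $x_a$ with $a$ of either fixed parity span $V$. Since $x_{k+2}\otimes x_k=W(2)W(2k+2)$, the $W(j)$ with $j$ in either even class modulo $4$ span $\C^M$.

A {\em translate} is a sequence $\xi\colon\Z\to V$, not identically zero, such that
\begin{equation}\label{eq:translate}
\xi_a\otimes\xi_b=W(a-b)\,Y^\xi(a+b)
\end{equation}
for some $Y^\xi\colon\Z\to\C^M$. The function $Y^\xi$ is unique. The example to keep in mind is $\xi_a=\kappa_\tau(az+w)$. Let $\mathcal{X}$ be the set of translates modulo the rescalings $\xi_a\mapsto\alpha\beta^a\xi_a$. It contains the class $o$ of $x$. The shift $(S\xi)_a=\xi_{a+1}$ acts on it.

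\begin{lemma}\label{lem:projective}
No term of a translate is zero. The map $\xi\mapsto(\xi_0,\xi_1)$ identifies $\mathcal{X}$ with a closed subset of $\PP(V)\times\PP(V)$, and each $\xi_a$ is a regular function of $(\xi_0,\xi_1)$. The maps
\[
\kappa\colon\mathcal{X}\to\PP(V),\ \ \xi\mapsto\xi_0,
\qquad
y\colon\mathcal{X}\to\PP(\C^M),\ \ \xi\mapsto Y^\xi(0)
\]
are morphisms, and $y$ is injective.
\end{lemma}

\begin{proof}
If $\xi_c=0$, then $Y^\xi(2c\pm2)=0$, and so $\xi_{c\pm1}\otimes\xi_{c\pm1}=0$. All terms would then vanish.

Let $R$ and $R'$ be the operators on $V\otimes V$ that multiply by $W(3)/W(1)$ and $W(0)/W(2)$. Then
\[
R(\xi_1\otimes\xi_0)=\xi_2\otimes\xi_{-1},\qquad R'(\xi_{a+1}\otimes\xi_{a-1})=\xi_a\otimes\xi_a.
\]
Tensor the first equation with $\xi_1$ or $\xi_0$, and apply $R'$ to two of the factors. This expresses $\xi_2\otimes\xi_0\otimes\xi_0$ and $\xi_1\otimes\xi_1\otimes\xi_{-1}$ as polynomials in $(\xi_0,\xi_1)$.

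Let $C$ be the Zariski closure in $(V\setminus0)^2$ of the set of pairs $(\xi_0,\xi_1)$. On $C$ the two polynomials are still divisible by $\xi_0\otimes\xi_0$ and $\xi_1\otimes\xi_1$, as these are closed conditions. So $\xi_2$ and $\xi_{-1}$ extend to regular functions on $C$. They are nowhere zero, because $R$ is invertible. Thus $S$ and $S^{-1}$ extend to morphisms $C\to C$, and all $\xi_a$ extend to $C$. The relations \eqref{eq:translate} persist by continuity. Hence every point of $C$ comes from a unique translate.

Finally, $Y^\xi(0)=(\xi_1\otimes\xi_{-1})/W(2)$ is regular and nonzero. It determines $\xi_1$ up to scale, and also $\xi_0$, since $\xi_0\otimes\xi_0=W(0)Y^\xi(0)$.
\end{proof}

\begin{lemma}\label{lem:independent}
For any $Y\colon\Z\to\C^M$, the nonzero functions among $W_m(a-b)Y_m(a+b)$ on $2\Z\times2\Z$ are linearly independent. If $\xi$ is a translate, then no $Y^\xi_m$ vanishes identically on $2\Z$.
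\end{lemma}

\begin{proof}
When $a+b=s$ is fixed, $a-b$ runs over the class of $s$ modulo $4$. So a linear relation with coefficients $c_m$ forces $c_mY_m(s)=0$ for all $m$ and all even $s$. The second assertion follows from Lemma~\ref{lem:converse}, applied to $T(a,b)=\xi_a\otimes\xi_b$ on $I=2\Z$.
\end{proof}

We say that a pair of sequences $(\eta,\xi)$ {\em splits} if $\eta_a\otimes\xi_b=\varphi(a-b)\psi(a+b)$ for some $\varphi,\psi\colon\Z\to\C^M$.

\begin{lemma}\label{lem:split}
Every pair of translates splits. Conversely, if $\eta\neq0$ and $(\eta,x)$ splits, then $\eta$ is a translate.
\end{lemma}

\begin{proof}
On quadruples with even sum, consider the substitution
\[
(a,b,c,d)\mapsto(a-t,\,b+t,\,c+t,\,d-t),\qquad 2t=a-b-c+d.
\]
It fixes $a+b$, $c+d$, $a+c$ and $b+d$. It exchanges $a-b$ with $c-d$, and $a-c$ with $b-d$.

For each $m$ and each parity, view $Q_m(\eta_a,\xi_b)$ as a matrix with row index $a-b$ and column index $a+b$. The pair splits if and only if all $2\times2$-minors of these matrices vanish. This says that $Q(\eta_a,\xi_b)Q(\eta_c,\xi_d)$ is invariant under the substitution. By \eqref{eq:riemann}, it is equivalent to the invariance of $Q(\eta_a,\eta_c)Q(\xi_b,\xi_d)$. For two translates, that invariance is clear from \eqref{eq:translate}.

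For the converse, take $\xi=x$ and $d=0$, and let $b\in\{1,2\}$ have the parity of $a+c$. Invariance gives
\[
\eta_a\otimes\eta_c=W(a-c)\,Q(\eta_{a-t},\eta_{c+t})/W(b).
\]
The indices $a-t$ and $c+t$ depend only on $a+c$.
\end{proof}

\begin{proposition}\label{prop:addition}
For any translates $\eta,\xi$, there are translates $\zeta,\zeta'$ with
\begin{equation}\label{eq:law}
Y^\xi(a-b)\,Y^\eta(a+b)=\zeta_a\otimes\zeta'_b\qquad\text{for all }a,b.
\end{equation}
If $\xi=\eta$, then $\zeta'$ is proportional to $x$.
\end{proposition}

\begin{proof}
Call the left hand side $Z(a,b)$. By Lemma~\ref{lem:independent}, it is not identically zero. If $a+b+c+d$ is even, then \eqref{eq:primes} gives
\[
Z(a,b)\,Q(x_c,x_d)=Q(\eta_{a'},\eta_{b'})\,Q(\xi_{c'},\xi_{d'}).
\]
Apply $F$, and use a splitting $\varphi,\psi$ of $(\eta,\xi)$. We get
\begin{equation}\label{eq:factor}
\bigl(Q_m(\cdot,x_c)\otimes Q_m(\cdot,x_d)\bigr)Z(a,b)
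=\psi_m(a-c)\psi_m(a+c)\cdot\varphi_m(b-d)\varphi_m(b+d).
\end{equation}
Take $m=0$, $c\equiv a$ and $d\equiv b$ modulo $2$. The $x_c$ of either parity span $V$. So $Z$, viewed as a matrix with rows $(a,\sigma)$ and columns $(b,\sigma')$, has rank one. This gives nonzero sequences $\zeta,\zeta'$ satisfying \eqref{eq:law}.

The left hand side of \eqref{eq:factor} now equals $Q_m(\zeta_a,x_c)Q_m(\zeta'_b,x_d)$. For each $m$, and each parity of $b+d$, the second factor is nonzero for some $b,d$. Hence $Q_m(\zeta_a,x_c)$ equals $\psi_m(a-c)\psi_m(a+c)$ times a constant that depends only on $m$ and the parity of $a+c$. So $(\zeta,x)$ splits, and likewise $(\zeta',x)$ splits. By Lemma~\ref{lem:split}, both $\zeta$ and $\zeta'$ are translates.

If $\xi=\eta$, we may take $\varphi=W$. Then $Q_0(\zeta'_b,x_d)$ is a constant multiple of $Q_0(x_b,x_d)$ for all $b\equiv d$. This proves the last assertion.
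\end{proof}

We define $\eta+\xi=\zeta$. This is compatible with rescaling. By Lemma~\ref{lem:projective}, both $\zeta$ and $\zeta'$ define morphisms $\mathcal{X}\times\mathcal{X}\to\mathcal{X}$. The left hand side of \eqref{eq:law} equals $\eta_a\otimes\eta_b$ when $\xi=x$. It equals $\xi_a\otimes\xi_{-b}$ when $\eta=x$, and $\eta_{a+1}\otimes\eta_{b-1}$ when $\xi=Sx$. Thus
\begin{equation}\label{eq:units}
\eta+o=\eta,\qquad o+\xi=\xi,\qquad\eta+Sx=S\eta.
\end{equation}

Let $A$ be an irreducible component of $\mathcal{X}$ that contains $o$. The images of $A\times A$ under our two morphisms are irreducible and contain $A$. So both equal $A$. A theorem of Mumford and Ramanujam \cite[Appendix to \S4]{Mum2} states that a complete irreducible variety, with a morphism $A\times A\to A$ that has a two-sided identity, is an abelian variety under that law. So $A$ is an abelian variety.

By rigidity, $(\eta,\xi)\mapsto\zeta'$ is a homomorphism $A\times A\to A$. It sends $(\eta,o)$ to $\eta$ and $(\xi,\xi)$ to $o$. Hence $\zeta'=\eta-\xi$, and
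\begin{equation}\label{eq:key}
y(\eta)\,y(\xi)=\kappa(\eta+\xi)\otimes\kappa(\eta-\xi)\quad\text{in }\PP(V\otimes V),\qquad\text{for }\eta,\xi\in A.
\end{equation}

\section{Halving points}\label{sec:half}

So far, $A$ could be a point. We now exclude this. Dividing by two is also the key step in Mumford's theory of $2$-adic theta functions \cite{Mum1}.

\begin{proposition}\label{prop:half}
The morphism $\delta\colon\mathcal{X}\to\mathcal{X}$, $\xi\mapsto\xi+\xi$, is surjective.
\end{proposition}

\begin{proof}
Let $\eta$ be a translate. The pair $(\eta,x)$ splits. Since $x_{-b}=x_b$, the matrices in the proof of Lemma~\ref{lem:split} are symmetric of rank at most one. Hence
\[
\eta_a\otimes x_b=Y(a-b)\,Y(a+b)
\]
for some $Y\colon\Z\to\C^M$. We are free to change the sign of each $Y_m$, separately on the even and on the odd integers. Put $T(a,b)=W(a-b)Y(a+b)$. By \eqref{eq:law}, it suffices to choose the signs so that $T(a,b)=\xi_a\otimes\xi_b$ for some sequence $\xi$.

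If $a+b+c+d$ is even, then $T(a,b)T(c,d)=Q(\eta_{a'},x_{b'})Q(x_{c'},x_{d'})$ by \eqref{eq:primes}. So \eqref{eq:riemann} gives
\begin{equation}\label{eq:T}
F\bigl(T(a,b)\,T(c,d)\bigr)=T(a,c)\,T(b,d).
\end{equation}
Moreover, $T(2,-2)=W(4)Y(0)$ is nonzero, because $Y(0)^2=\eta_0\otimes x_0$. Apply Lemmas~\ref{lem:converse} and~\ref{lem:independent} with $I=2\Z$. After changing signs on the even integers, we get vectors $\xi_a$, for even $a$, that span $V$ and satisfy $T(a,b)=\xi_a\otimes\xi_b$.

For $a,b$ even and $c,d$ odd, \eqref{eq:T} now reads
\begin{equation}\label{eq:mixed}
\bigl(Q_m(\xi_a,\cdot)\otimes Q_m(\xi_b,\cdot)\bigr)\,T(c,d)=T_m(a,c)\,T_m(b,d).
\end{equation}
Choose a basis of $V$ among the $\xi_a$. For odd $c$, define $\xi_c$ by requiring $Q_0(\xi_a,\xi_c)=T_0(a,c)$ on this basis. Then \eqref{eq:mixed} with $m=0$ gives $T(c,d)=\xi_c\otimes\xi_d$. Substituting this back yields
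\[
Q_m(\xi_a,\xi_c)\,Q_m(\xi_b,\xi_d)=T_m(a,c)\,T_m(b,d).
\]
So $T_m(a,c)=\pm Q_m(\xi_a,\xi_c)$, with a sign that depends only on $m$. We remove it by changing the sign of $Y_m$ on the odd integers.
\end{proof}

The group $H$ acts on $\mathcal{X}$ by $(h\xi)_a=X_h\xi_a$. This multiplies $Y^\xi_m$ by $(-1)^{\langle m,h\rangle}$. Hence \eqref{eq:law} gives
\begin{equation}\label{eq:equivariant}
\eta+h\xi=h(\eta+\xi),\qquad\delta(h\xi)=\delta(\xi).
\end{equation}

\begin{proposition}\label{prop:dimension}
The group $H$ preserves $A$, and it acts faithfully on $A$ by translations. In particular, $\dim A\geq g$. The image $\kappa(A)$ spans $\PP(V)$, and no coordinate of $y$ vanishes identically on $A$.
\end{proposition}

\begin{proof}
A surjective endomorphism of a projective algebraic set permutes its irreducible components. Since $\delta(hA)=\delta(A)$, we get $hA=A$. By \eqref{eq:equivariant}, the morphism $\xi\mapsto h\xi-\xi$ takes values in the finite group $A[2]$. So it is constant.

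If $h$ fixes $o$, then $Q_{10}$ is an eigenvector of $\diag((-1)^{\langle m,h\rangle})$. By (N1), this forces $h=0$. Thus $A[2]$ contains $\F_2^{2g}$, and $\dim A\geq g$.

The span of $\kappa(A)$ is $H$-invariant, so it is $\PP(V)$. The tensors in \eqref{eq:key} therefore span $V\otimes V$. This gives the last claim.
\end{proof}

\section{Recognizing the theta divisor}\label{sec:recognize}

We need a converse to the addition formula. It is a theta function version of the Kac--Bernstein characterization of Gaussians.

\begin{lemma}\label{lem:rank}
Let $D=\{\theta=0\}$ be an effective divisor on a complex abelian variety $A$ of dimension $d$. Suppose that no nonzero translation preserves $D$. Then the section $\theta(a+b)\theta(a-b)$ on $A\times A$ has tensor rank at least $2^d$. If equality holds, then $D$ defines a principal polarization.
\end{lemma}

\begin{proof}
The divisor $D$ is ample, since its stabilizer is finite. Let $n=h^0(D)$. Let $\mathcal{H}$ be its Hermitian form and $\omega=\im\mathcal{H}$. Take $\theta$ to be a canonical theta function, and set $\vartheta(z)=\theta(z)e^{-\pi\mathcal{H}(z,z)/2}$. Normalize it to have $L^2$-norm one for the Haar probability measure. Put
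\[
(U_k\vartheta)(z)=e^{-\pi i\omega(z,k)}\vartheta(z+k).
\]
Let $K(D)$ be the kernel of the polarization. For $k\in K(D)$, these $n^2$ unitary operators, each defined up to a scalar, are an orthogonal basis of ${\rm End}\,H^0(D)$; see \cite[Chapter 6]{BL}. So the numbers $w(k)=\langle U_k\vartheta,\vartheta\rangle$ satisfy
\[
|w(k)|\leq1,\qquad\sum_{k\in K(D)}|w(k)|^2=n.
\]

In each variable, $f(a,b)=\vartheta(a+b)\vartheta(a-b)$ belongs to a space of theta functions for $2\mathcal{H}$, of dimension $2^dn$. For $k\in K(2D)$, let $\widetilde U_k$ be the corresponding operator in the variable $a$. It sends $f$ to $(U_k\vartheta)(a+b)(U_k\vartheta)(a-b)$. With $\phi=U_k\vartheta\cdot\overline\vartheta$ we get
\[
\langle\widetilde U_kf,f\rangle=\int_{A\times A}\phi(a+b)\,\phi(a-b).
\]
If $k\in K(D)$, then $\phi$ is periodic and the integral equals $w(k)^2$. Otherwise $\phi(z+\lambda)=-\phi(z)$ for some period $\lambda$. Translating $(a,b)$ by $(\lambda/2,\lambda/2)$ then shows that the integral is zero.

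View $f$ as a matrix, and put $\rho=ff^*$. This is positive semidefinite of trace one. The Cauchy--Schwarz inequality and Parseval's identity give
\[
\frac1{{\rm rank}\,f}\,\leq\,\tr\rho^2\,=\,\frac1{2^dn}\sum_{k\in K(2D)}|\langle\widetilde U_kf,f\rangle|^2
\,=\,\frac1{2^dn}\sum_{k\in K(D)}|w(k)|^4\,\leq\,\frac1{2^d}.
\]
If equality holds, then each $|w(k)|$ is $0$ or $1$. So $U_k\vartheta$ is proportional to $\vartheta$ for exactly $n$ elements $k$. These preserve $D$, and hence $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ward}]
We first identify $A$. Let $E\subset A$ be the divisor of the coordinate $y_0$. Let $\mathcal{Q}\subset A\times A$ be the divisor of $Q_0(\kappa(a),\kappa(b))$. By \eqref{eq:key}, the isogeny $(\eta,\xi)\mapsto(\eta+\xi,\eta-\xi)$ pulls $\mathcal{Q}$ back to $E\times A+A\times E$. Its kernel is the diagonal copy of $A[2]$. So $E$ is invariant under $A[2]$, and $E=[2]^*D$ for an effective divisor $D=\{\theta=0\}$. It follows that $\mathcal{Q}$ is the divisor of $\theta(a+b)\theta(a-b)$. Since $\kappa(A)$ spans $\PP(V)$, this section has tensor rank $2^g$.

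Suppose that translation by $t$ preserves $D$. Then $\mathcal{Q}$ is invariant under $(a,b)\mapsto(a+t,b)$, so $\kappa(a+t)=\kappa(a)$ for all $a$. In \eqref{eq:key}, choose $\xi$ such that $y(\xi)$ has no zero coordinate. We find $y(\eta+t)=y(\eta)$, and so $t=o$.

Lemma~\ref{lem:rank} and Proposition~\ref{prop:dimension} now show that $\dim A=g$, that $D$ is a principal polarization, and that $H=A[2]$. Restricting $\mathcal{Q}$ to $a=o$ gives
\[
L:=\kappa^*\mathcal{O}(1)=\mathcal{O}(D+(-1)^*D).
\]
This is $\mathcal{O}(2\Theta)$ for a symmetric theta divisor $\Theta$. So $A\simeq A_\tau$ and $\kappa=C\circ\kappa_\tau$ for some $\tau$ and some $C\in{\rm PGL}(V)$. Both maps turn translations by $A[2]$ into $H$. Hence $C$ normalizes $H$. After a modular transformation, $\kappa=\kappa_\tau$ on $A$.

Next we show that $\mathcal{X}=A$. Fix $\eta\in\mathcal{X}$, and define $\kappa'\colon A\to\PP(V)$ by $\kappa'(\xi)=\kappa(\eta+\xi)$. Transposing \eqref{eq:key} shows that $y(-\xi)$ has coordinates $(-1)^{|m|}y_m(\xi)$ for $\xi\in A$. Therefore \eqref{eq:law} gives
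\[
y(\eta)\,y(\xi)=\kappa'(\xi)\otimes\kappa'(-\xi)\qquad\text{for all }\xi\in A.
\]
For $L'=\kappa'^*\mathcal{O}(1)$ we get $L'\otimes(-1)^*L'=y^*\mathcal{O}(1)=L^2$. So $L'$ is numerically equivalent to $L$, and hence it is a translate of $L$. By \eqref{eq:equivariant}, the map $\kappa'$ is $H$-equivariant, so its image spans $\PP(V)$. Thus $\kappa'(\xi)=C'\kappa(p+\xi)$, with $p\in A$ and $C'$ in the centralizer $H$. Changing $p$ by a $2$-torsion point, we may assume $C'=1$. Then $y(\eta)y(\xi)=y(p)y(\xi)$ for all $\xi\in A$. Hence $y(\eta)=y(p)$, and $\eta=p\in A$.

In particular, $Sx$ is a point of $A_\tau$. Lift it to $z\in\C^g$. By \eqref{eq:units}, $S^kx$ is the class of $kz$. So $x_k=\lambda_k\kappa_\tau(kz)$, with $\lambda_k=\lambda_{-k}\in\C^*$. Every Kummer sequence satisfies $Q_{kk}Q_{20}=Q_{11}Q_{k+1,k-1}$, and for our sequence the left hand side is nonzero. Comparing this relation for $x_k$ and for $\kappa_\tau(kz)$ shows that $\lambda_{k+1}\lambda_{k-1}/\lambda_k^2$ is constant. Hence $\lambda_k=\alpha\beta^{k^2}$.

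Finally, let $\tau$ be arbitrary. A very general $z$ generates a dense subgroup of $A_\tau$, and it satisfies $\theta_m(\tau;kz)\neq0$ for all $m$ and all $k\neq0$. As the $\theta_m$ are linearly independent, the sequence $\kappa_\tau(kz)$ is then nondegenerate.
\end{proof}

\section{Equations for the universal Kummer variety}\label{sec:equations}

We can now define $\Delta_g$. Consider, in order, the following rational functions of $(u,x)$:
\begin{enumerate}
\item[(1)] $Q_m(u,u)$ for even $m$, and $x_k^tx_k$ for $0\leq k<2\cdot4^g$;
\item[(2)] $Q_m(x_a,x_b)$ for all $m$ and $0\leq b<a\leq3$;
\item[(3)] the coefficient of $t^{2^g}$ in $\det((1+t){\rm Id}-G_i)$, for $i=1,2$;
\item[(4)] the determinants of the two $4^g\times4^g$-matrices $\bigl(Q_m(x_{k+2},x_k)\bigr)$, where $k$ runs over the even, respectively odd, integers in $[0,2\cdot4^g)$.
\end{enumerate}
Each is a polynomial divided by a product of powers of earlier numerators. Let $\Delta_g$ be the product of all the numerators. Rescaling $(u,x)$ to $(\alpha u,\alpha\beta x)$ multiplies $x_k$ by $\alpha\beta^{k^2}$. So these functions and the identities \eqref{eq:ten} are bihomogeneous.

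\begin{lemma}\label{lem:rec}
Every Kummer sequence satisfies \eqref{eq:rec} whenever the denominators there are nonzero.
\end{lemma}

\begin{proof}
By \eqref{eq:seq}, we have $Q_{kk}Q_{11}=Q_{00}Q_{k+1,k-1}$. Since $pq^t=2^{-g}\sum_mQ_m(p,q)X_m$, this gives $2B_k=x_{k+1}x_{k-1}^t+x_{k-1}x_{k+1}^t$. The formula for $x_{k+1}$ follows.
\end{proof}

\begin{lemma}\label{lem:nonzero}
The polynomial $\Delta_g$ does not vanish identically on $\mathcal{K}_g$.
\end{lemma}

\begin{proof}
Put $x_k=\kappa_\tau(kz)$. By Lemma~\ref{lem:rec}, it suffices to show that each function in the list is a nonzero meromorphic function of $(\tau,z)$. For (1) and (2), this follows from \eqref{eq:add}.

For (3), first let $g=1$ and $z\to0$. The even coordinates of $Q_{ab}/Q_{ac}$ tend to $1$, and the odd coordinate tends to $(a^2-b^2)/(a^2-c^2)$. So $G_1$ and $G_2$ tend to matrices
\[
\diag(1,1,1,r)\,F\,\diag(1,1,1,r')\,F,\qquad(r,r')=\bigl(-\tfrac53,\tfrac19\bigr)\ \text{ and }\ \bigl(\tfrac59,-\tfrac13\bigr).
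\]
Such a matrix has trace $(3+r)(3+r')/4$ and determinant $rr'=-5/27$. Two of its eigenvalues equal $1$. The other two, $\lambda$ and $\mu$, are the roots of
\[
27t^2+26t-5,\qquad\text{respectively}\qquad27t^2-10t-5.
\]
Both polynomials are irreducible over $\mathbb{Q}$. If $\lambda^i\mu^j=1$ with $i,j\geq0$, then taking norms gives $i=j=0$. So the eigenvalue $1$ has multiplicity exactly $2^g$ in the $g$-th tensor power of each limit matrix. Now let $g$ be arbitrary, let $\tau$ be a scalar matrix, and let $z=(\varepsilon,\ldots,\varepsilon)$. Then $G_i$ is the $g$-th tensor power of its genus one version. Hence (3) is nonzero for small $\varepsilon\neq0$.

For (4), we must show that $\det\bigl(\theta_m(\tau;4(j+c)z)\bigr)$ is not identically zero, where $0\leq j<4^g$ and $c\in\{\frac12,1\}$. The $\theta_m$ span the same space as the functions
\[
f_\rho(w)=\sum_{n\equiv\rho\bmod4}\e\bigl(\tfrac18\tau[n]+\tfrac12n\cdot w\bigr),\qquad\rho\in(\Z/4)^g.
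\]
Take $\tau=is\,{\rm Id}$ and $z=-is\,b/8$, where $b_l$ is slightly larger than $4^{1-l}$ for $l=1,\ldots,g$. At $w=4(j+c)z$, the term indexed by $n$ is proportional to $\exp(-\frac{\pi s}4|n-(j+c)b|^2)$. As $s\to\infty$, the vector $(f_\rho(w))_\rho$ therefore tends projectively to the coordinate vector indexed by the class modulo $4$ of
\[
n(j)=\bigl(\lfloor(j+c)4^{1-l}+\tfrac12\rfloor\bigr)_{l=1,\ldots,g}.
\]
Let $j\neq j'$, and let $4^{l-1}$ be the largest power of $4$ dividing $j-j'$. Then $n_l(j)-n_l(j')=(j-j')4^{1-l}$ is not divisible by $4$. So the matrix, with rescaled rows, tends to a permutation matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (b) implies (a). By \eqref{eq:add} and Lemma~\ref{lem:rec}, (b) also implies (c). By continuity, (a) implies (c).

Assume (c). The factors (2) and (3) of $\Delta_g$ give (N1) and (N3). By Proposition~\ref{prop:six}, the vectors $x_0,\ldots,x_5$ extend to a Kummer sequence. By Lemma~\ref{lem:rec} and the factors (1), it agrees with the sequence \eqref{eq:rec} up to the index $2\cdot4^g+1$. So the factors (4) give (N2). Theorem~\ref{thm:ward} now yields (b).

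The formula for $\mathcal{I}_g$ follows from Lemma~\ref{lem:nonzero} and the Nullstellensatz.
\end{proof}

\section{Kummer varieties at the boundary}\label{sec:boundary}

We now prove Theorem~\ref{thm:chow}. The relation between Chow limits and polyhedral subdivisions is familiar for toric varieties, from the work of Kapranov, Sturmfels and Zelevinsky \cite{KSZ}. Here the subdivisions are periodic.

We recall the structure of the normal projective variety $\Vor$ from \cite{Ale,Nam}. The group ${\rm Sp}_{2g}(\Z)$ acts compatibly on it and on the Kummer cycles, so we may work at a standard cusp. Write $g=r+h$ and
\[
n=(\nu,\mu)\in\Z^r\times\Z^h,\qquad z=(z',z''),\qquad
\tau=\begin{pmatrix}\tau_1&\tau_2\\\tau_2^t&\tau_3\end{pmatrix}.
\]
The positive definite forms on $\R^r$ with a given Delaunay subdivision make up a relatively open polyhedral cone $\Sigma$. By a {\em cell} we mean the vertex set $D\subset\Z^r$ of a maximal polytope in that subdivision. The complex span $\C\Sigma$ consists of the forms $S$ that agree on each cell with an affine function
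\[
\ell_D^S(\nu)=4c_D^S\cdot\nu+{\rm const}.
\]
For $S\in\Sigma$ and $\nu\notin D$ we have $S[\nu]>\ell^S_D(\nu)$. We pad $S$ and $c_D^S$ with zeros to size $g$.

The stratum of $\Sigma$ is locally a finite quotient of the space of matrices $\tau\in\mathfrak{H}_g$ modulo $\C\Sigma$. The image of such a point in the Satake compactification is the class of $\tau_3$. A sequence in $\mathcal{A}_g(2)$ that converges to the point $\tau$ can be written as $\tau^{(j)}+S_j$. Here $\tau^{(j)}\to\tau$ and $S_j\in\C\Sigma$, and $\im S_j\in\Sigma$ moves infinitely far from the relative boundary of $\Sigma$.

For a cell $D$, let $\kappa_{\tau,D}$ be the part of the series \eqref{eq:kappa} with $\nu\in D$:
\begin{equation}\label{eq:cell}
\kappa_{\tau,D}(z)=\sum_{\nu\in D}\e\bigl(\tfrac14\tau_1[\nu]+\nu\cdot z'\bigr)\,
e_{\nu\bmod2}\otimes\kappa_{\tau_3}\bigl(z''+\tfrac12\tau_2^t\nu\bigr).
\end{equation}
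The elements of $D$ are distinct modulo $2$, since a lattice midpoint would violate $S\geq\ell_D^S$. So \eqref{eq:cell} is nowhere zero. It defines a map to $\PP(V)$ from
\[
\mathcal{G}=\C^g/(\Z^g+\tau(0\times\Z^h)),
\]
which is a $(\C^*)^r$-bundle over $A_{\tau_3}$.

\begin{proposition}\label{prop:limit}
The cycles $Z_{\tau^{(j)}+S_j}$ converge to the closure of
\begin{equation}\label{eq:limit}
\frac12\sum_{D\bmod2\Z^r}(\kappa_{\tau,D})_*[\mathcal{G}].
\end{equation}
\end{proposition}

\begin{proof}
The map \eqref{eq:cell} extends to the bundle over $A_{\tau_3}$ whose fiber is the toric variety of ${\rm conv}(D)$. The pullback of $\mathcal{O}(k)$ has as its direct image a sum of line bundles numerically equivalent to $2k\Theta$, one for each lattice point of $k\,{\rm conv}(D)$. So the Fubini--Study volume of $\kappa_{\tau,D}$ is $2^hg!\,{\rm vol}({\rm conv}\,D)$. The sum over all cells modulo $2\Z^r$ is $2^gg!$. This equals the volume of $\kappa_j:=\kappa_{\tau^{(j)}+S_j}$.

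Up to a scalar, $\kappa_j(z-c_D^{S_j})$ is the series \eqref{eq:kappa} for $\tau^{(j)}$, with the extra factors
\[
\e\bigl(\tfrac14(S_j[\nu]-\ell_D^{S_j}(\nu))\bigr).
\]
These equal $1$ on $D$. Elsewhere they are bounded by $1$ and tend to $0$. So the series converges to $\kappa_{\tau,D}(z)$, locally uniformly.

Fix representatives $D$ modulo $2\Z^r$. Choose compact sets $\Omega_D\subset\C^g$ that inject into $\mathcal{G}$ and carry all but $\varepsilon$ of the total volume. We claim that, for large $j$, the sets $\Omega_D-c_D^{S_j}$ inject disjointly into $A_{\tau^{(j)}+S_j}$.

We drop the superscript $S_j$, and note that $c_{D+2k'}=c_D+S_jk'$. An overlap gives
\[
z-w=l+\tau^{(j)}k+c_{D+2k'}-c_E,
\]
with $z\in\Omega_D$, $w\in\Omega_E$, $l\in\Z^g$ and $k=(k',k'')\in\Z^g$. For $\nu\in D+2k'$ and $\nu'\in E$, we have
\[
4(c_{D+2k'}-c_E)\cdot(\nu-\nu')=(S_j-\ell_E)(\nu)+(S_j-\ell_{D+2k'})(\nu').
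\]
This has nonnegative imaginary part. Pair the imaginary part of the overlap equation with $(\nu-\nu',2k'')=2k+O(1)$. We get $\im\tau^{(j)}[k]=O(|k|+1)$, so $k$ is bounded. Then $\im(c_{D+2k'}-c_E)$ is bounded. For large $j$, the last display forces $D+2k'=E$. Hence $D=E$ and $k'=0$. Since $\Omega_D$ is compact and injects into $\mathcal{G}$, we get $k=l=0$ for large $j$. This proves the claim.

The complement of these sets has volume at most $2\varepsilon$ for large $j$. So the cycles converge as currents, and hence in the Chow variety.
\end{proof}

To find the contracted curves, we use the second fundamental form of a Kummer variety. Write $\partial$ for the gradient divided by $2\pi i$.

\begin{lemma}\label{lem:second}
Let $B=\prod B_i$ be a principally polarized abelian variety, with indecomposable factors $B_i$ and Kummer map $\kappa$. Let $a$ be a symmetric matrix. Suppose that $a[\partial]\kappa$ lies in the span of $\kappa$ and its first derivatives at a general point. Then the block $a_{ij}$ is zero, unless $i=j$ and $\dim B_i=1$.
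\end{lemma}

\begin{proof}
Let $\Theta_i$ be the component of the theta divisor that is pulled back from $B_i$. Outside the excluded case, $\Theta_i+\Theta_j=B$. So a general pair in $\Theta_i\times\Theta_j$ has the form $(z+w,z-w)$ with $z$ general. By \eqref{eq:add}, the function $\theta(\,\cdot+w)\theta(\,\cdot-w)$ is a linear combination of the coordinates of $\kappa$. It vanishes to second order at $z$. The hypothesis therefore gives
\[
\partial\theta(z+w)^t\,a\,\partial\theta(z-w)=0.
\]
The conormal vectors of $\Theta_i$ span the cotangent space of $B_i$. Hence $a_{ij}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chow}]
By Proposition~\ref{prop:limit}, the map to the Chow variety extends continuously to $\Vor$. Since $\Vor$ is normal, the extension is a morphism.

Near its general point, an irreducible curve lies in one stratum and lifts to a holomorphic family $\tau(s)$. The condition in the theorem means that, after a modular transformation,
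\[
\tau(s)\equiv\diag(\tau^\flat,t_1(s),\ldots,t_p(s))\pmod{\C\Sigma}.
\]
Here $\tau^\flat$ is constant, and its block contains the first $r$ coordinates. In that case the cycle \eqref{eq:limit} is constant, because each elliptic factor contributes a double cover of a fixed $\PP^1$.

Conversely, suppose the cycle is constant. Then the closure of the image of each $\kappa_{\tau(s),D}$ is a fixed variety of dimension $g$. So, for general $z$, the $s$-derivative of $\kappa_{\tau(s),D}$ lies in the span of $\kappa_{\tau(s),D}$ and its $z$-derivatives. Put $a=d\tau/ds$, with blocks $a_1,a_2,a_3$. The summands of \eqref{eq:cell} lie in complementary subspaces. Hence there are $v'\in\C^r$, $v''\in\C^h$ and $c\in\C$, depending on $s$, $z$ and $D$, such that for all $\nu\in D$
\begin{equation}\label{eq:stationary}
\Bigl(a_3[\partial]+(2a_2^t\nu-v'')\cdot\partial+a_1[\nu]-v'\cdot\nu-c\Bigr)\kappa_{\tau_3}=0
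\quad\text{at }z''+\tfrac12\tau_2^t\nu.
\end{equation}

There are only countably many symplectic splittings of $\Z^{2h}$. After a modular transformation, we may therefore assume that $\tau_3(s)$ is block diagonal, with blocks that are indecomposable for very general $s$. By Lemma~\ref{lem:second}, the blocks of size at least two are constant.

Let $t(s)$ be a nonconstant $1\times1$ block, in position $i$. The vector $\kappa_{\tau_3}$ has $\kappa_t$ as a tensor factor. Hence $\partial_i^2\kappa_{\tau_3}\equiv\phi(z''_i)\,\partial_i\kappa_{\tau_3}$ modulo $\kappa_{\tau_3}$, where $\phi$ is the logarithmic $\partial_i$-derivative of the Wronskian of $\kappa_t$. The poles of $\phi$ are the ramification points $\frac12(\Z+t\Z)$. At a general point, $\kappa_{\tau_3}$ and its first derivatives are linearly independent. So \eqref{eq:stationary} shows that
\[
\frac{dt}{ds}\;\phi\bigl(z''_i+\tfrac12(\tau_2^t\nu)_i\bigr)+2(a_2^t\nu)_i
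\]
is independent of $\nu\in D$. Comparing poles gives $(\tau_2^t(\nu-\nu'))_i\in\Z+t\Z$ for $\nu,\nu'\in D$.

These differences, taken over all cells, generate $\Z^r$. So the $i$-th column of $\tau_2$ equals $p+t(s)q$ with $p,q\in\Z^r$. By countability, $p$ and $q$ do not depend on $s$. We remove this column by the change of basis $\mu_i\mapsto\mu_i-q\cdot\nu$, followed by the addition of an integer matrix. This modular transformation fixes $\Sigma$ and splits off $t(s)$ as a direct factor. Each image is then a Segre product of $\PP^1$ with the image for the complementary block. So the latter image is constant too.

After splitting off all such factors, we have $a_3=0$. Now \eqref{eq:stationary} says that $2a_2^t\nu=v''$ and $a_1[\nu]=v'\cdot\nu+c$ on each cell. Hence $a_2=0$ and $a_1\in\C\Sigma$. So the remaining block is constant modulo $\C\Sigma$, as claimed.

Finally, on a curve contracted to the Satake compactification, $\tau_3$ is constant, so no elliptic factor varies. Thus the morphism from $\Vor$ to the product contracts no curve. It is finite and birational onto its image, and so it is the normalization of that image.
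\end{proof}

\begin{remark}\rm
Suppose that $r=g$ and that all cells are simplices. Then \eqref{eq:limit} is supported on the coordinate subspaces spanned by the cells modulo $2$. The domains of linearity of the tropical theta constants only give a coarsening of the second Voronoi decomposition; see \cite[\S9]{RSSS} for $g=3$. By Theorem~\ref{thm:chow}, the Chow form of the Kummer variety recovers the whole decomposition, in every genus. \qed
\end{remark}

\end{document}
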